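# Decoherent Histories Analysis of Multiple Crossings in Minisuperspace Quantum Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the probability that a minisuperspace universe visits given regions of configuration space a given number of times and in a given order. Halliwell used a complex potential to define a class operator for entering a region, and evaluated it in a heuristic approximation which requires classical trajectories to meet the boundary at most twice. Here we construct a class operator for every finite sequence of boundary crossings, using complex potentials that change whenever a crossing is registered. The operators act on the physical Hilbert space and obey exact sum rules. For models with escaping trajectories and a Feynman propagator, we prove that they act as the classical characteristic functions, to all orders in $\hbar$, along every trajectory that crosses the boundaries transversally and one at a time. This holds for any state and any number of crossings. We then obtain class operators with the same property which decohere exactly in every state, and show that their probabilities tend to the classical fluxes. Finally, we prove that Halliwell's original step potential works for WKB states with any number of crossings, and that its best accuracy is of order $\hbar\log(1/\hbar)$.

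## 1. Introduction

### 1.1 Opening Remarks

A minisuperspace model of quantum cosmology is governed by the Wheeler-DeWitt equation

$$H\Psi=0,\qquad H=-\hbar^2\nabla^2+U(q), \tag{1.1}$$

on a configuration space $M$ with a smooth indefinite metric, which may be curved, and a smooth real potential $U$. The equation contains no time, so the natural questions concern the history of the universe as a whole.

A simple example is the closed FRW universe with scale factor $e^{\Omega}$ and a massless scalar field $\phi$, for which

$$H=\hbar^2\left(\partial_\Omega^2-\partial_\phi^2\right)-e^{4\Omega}. \tag{1.2}$$

One may ask whether this universe ever has a size in a given range. A universe that grows beyond the range and recollapses passes through it twice, and so crosses its boundary four times. Repeated visits thus arise in the simplest models. One would also like to know how many visits there are, and in what order several regions are visited. We shall answer these questions within Hartle's generalized quantum mechanics [3], taking Halliwell's work [1, 2] as the starting point.

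### 1.2 Inner Products and Decoherent Histories

Let $L=iH/\hbar$. The Feynman propagator and the group averaging map are, formally,

$$G=\int_0^\infty dt\,e^{-Lt},\qquad \eta=G+G^\dagger=2\pi\hbar\,\delta(H). \tag{1.3}$$

Physical states are solutions $\eta f$, with the induced inner product [4]

$$(\eta f,\eta g)=\langle f,\eta g\rangle . \tag{1.4}$$

Here $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(M)$. The physical norm is written $\|\cdot\|_{\rm ph}$.

A set of alternative histories is represented by class operators $C_\alpha$ with $\sum_\alpha C_\alpha=1$. Reparametrization invariance requires them to map physical states to physical states. The decoherence functional is

$$D(\alpha,\beta)=(C_\beta\Psi,C_\alpha\Psi). \tag{1.5}$$

When it is diagonal, its diagonal entries are the probabilities.

### 1.3 Earlier Constructions of Class Operators

Class operators built from restricted path integrals [5] or continuous products of projectors [6] conflict with the constraint or suffer from the Zeno effect. Drawing on the arrival time problem [7], Halliwell [1, 2] took the class operator $\bar C_\Delta$ for never entering a region $\Delta$ to be the $S$-matrix of $H-iV$, with $V=V_0$ in $\Delta$ and zero outside. He argued that $1-\bar C_\Delta$ is approximately an ingoing intersection number operator, that WKB states approximately decohere, and that

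$$p(\Delta)\approx\int_{\Sigma_{\rm in}}|J\cdot d\sigma| . \tag{1.6}$$

Here $J$ is the WKB current and $\Sigma_{\rm in}$ is the part of the boundary where it points inwards.

That argument assumes a flat metric and gives no error bounds. As Halliwell points out, it fails when trajectories meet the boundary more than twice, and he leaves this case open. The right-hand side of Eq. (1.6) can then exceed one. His operators for several regions do not distinguish the order of the visits.

Related work has treated histories labelled by a scalar field clock [8], and temporal order within histories theory [9]. We know of none that removes the above restrictions. Counting crossings also has a difficulty of its own: the paths in a path integral typically cross a surface infinitely often if they cross it at all [10].

### 1.4 This Paper

In Section 2 we state two assumptions on the model, which are verified in the Appendix for two families of cosmologies. In Section 3 we construct a class operator for each sequence of crossings.

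Section 4 contains the main result, Eq. (4.2), which gives the action of these operators to all orders in $\hbar$. There we also construct exactly decoherent class operators. In Section 5 we derive the probabilities and the formula that replaces Eq. (1.6). In Section 6 we obtain matching upper and lower bounds on the error of the step potential. Section 7 discusses what remains open.

## 2. Propagation in Minisuperspace

### 2.1 Rays and Negligible Waves

We use the semiclassical pseudodifferential calculus [11, 18]. The classical constraint is $h=p\cdot p+U=0$, with $\dot q=2p$. Since the metric is indefinite, the constraint surface reaches infinite momentum. We therefore add a sphere at infinity to each momentum space. The flow extends to this sphere after division by $(1+|p|^2)^{1/2}$, where $|p|$ is any Riemannian norm.

Maximal flow lines in the extended constraint surface will be called *rays*. Rays of finite momentum are the classical *trajectories*, and the others are null geodesics.

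All wave functions are families depending on $\hbar$, with local $L^2$ norms bounded by a power of $1/\hbar$. A *source* is such a family supported in a fixed compact set. We say that $u$ is *negligible* at a phase space point, and write $u\equiv0$ there, if $\|Au\|=O(\hbar^\infty)$ for some compactly supported operator $A$ of order zero that is elliptic at the point. The notation $O(\hbar^\infty)$ means $O(\hbar^N)$ for every $N$.

Negligibility is an open condition. It is preserved by multiplication by smooth functions and, at finite momentum, by $H$. If $g$ is a source and at each point either $g$ or $u$ is negligible, then $\langle g,u\rangle=O(\hbar^\infty)$.

We need two standard estimates ([11], Theorems E.33 and E.47). Let $P$ be a second order semiclassical operator with principal symbol $h-iv$, $v\ge0$. Let $A,A_0,A_1$ be compactly supported operators of order zero. If $P$ and $A_1$ are elliptic on the microsupport of $A$, then

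$$\|Au\|\lesssim\|A_1Pu\|_{-1}+O(\hbar^\infty)\|\chi u\| . \tag{2.1}$$

If each point of that microsupport is reached by the forward flow from a point where $A_0$ is elliptic, along a segment where $A_1$ is elliptic, then

$$\|Au\|\lesssim\|A_0u\|+\hbar^{-1}\|A_1Pu\|_{-1}+O(\hbar^\infty)\|\chi u\| . \tag{2.2}$$

Here $\chi$ is a compactly supported cutoff, $\|\cdot\|_{-1}\lesssim\|\cdot\|$ is the semiclassical Sobolev norm, and $\lesssim$ hides constants independent of $\hbar$ and $u$. For $v\le0$ the direction of the flow is reversed.

For smooth $V(q)\ge0$ these estimates give two rules.

**(R1)** If $(H-iV)u\equiv0$ at a point off the constraint surface, or at a point of finite momentum where $V>0$, then $u\equiv0$ there.

**(R2)** If $(H-iV)u\equiv0$ on a segment of a ray and $u\equiv0$ at its start, then $u\equiv0$ on the segment. For $V=0$ either end may be used.

### 2.2 Assumptions on the Model

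**Assumption A.** For each compact $Z\subset M$, the ray segments with both ends over $Z$ have bounded duration under the rescaled flow and lie over a fixed compact set.

**Assumption B.** For small $\hbar$ there is an operator $G$, from compactly supported to locally square integrable functions, with the following properties.

- **(B1)** $LG=1$, $LG^\dagger=-1$, and $\|\chi G\chi\|=O(1)$ for each cutoff $\chi$.
- **(B2)** $\eta=G+G^\dagger\ge0$.
- **(B3)** For each source $g$ and each ray, $Gg\equiv0$ at all sufficiently early points and $G^\dagger g\equiv0$ at all sufficiently late points.

Assumption A says that every history eventually leaves any bounded region for good. It corresponds to the non-trapping and pseudoconvexity conditions of Ref. [12]. Assumption B makes precise the properties of the Feynman propagator used in Ref. [1]. Condition (B3) is a form of the outgoing condition of Ref. [13]. The Appendix shows that both assumptions hold for Eq. (1.2), among other models, with $G$ given by Eq. (1.3).

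Combining (B3) with (R2) gives a third rule.

**(R3)** If $y=Gg$ for some source $g$, and $(H-iV)y\equiv0$ on an initial part of a ray, then $y\equiv0$ on that part.

The physical Hilbert space is the completion of the states $\eta f$ in the inner product (1.4). By (B1) and the Cauchy-Schwarz inequality, its elements are solutions of Eq. (1.1) satisfying

$$(\eta f,\Psi)=\langle f,\Psi\rangle,\qquad \|\chi\Psi\|\lesssim\|\Psi\|_{\rm ph}. \tag{2.3}$$

## 3. Construction of the Class Operators

Let $\Delta_1,\dots,\Delta_r$ be open regions with smooth boundaries and compact closures in $M$. They may overlap. A trajectory is *regular* if it meets the boundaries only transversally and one at a time. By Assumption A it then makes finitely many crossings.

The *itinerary* of a regular trajectory is the word $w=j_1j_2\cdots j_k$ listing the boundaries crossed, in order. For example, $1111$ describes two visits to $\Delta_1$, and $1122$ describes a visit to $\Delta_1$ followed by a visit to $\Delta_2$. By transversality and Assumption A, the regular trajectories with a given itinerary form an open set.

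For each region choose two smooth, non-negative, compactly supported functions, independent of $\hbar$. The function $F_j^+$ is positive exactly in $\Delta_j$. The function $F_j^-$ vanishes on the closure of $\Delta_j$ and is positive in a collar immediately outside it. For each word $s$, set

$$V_s^j=\begin{cases}F_j^+&\text{if $j$ occurs an even number of times in $s$,}\\ F_j^-&\text{otherwise,}\end{cases}\qquad V_s=\sum_jV_s^j . \tag{3.1}$$

Thus $V_s$ is placed where the next crossing would take a history that has so far made the crossings $s$.

To motivate the definition, attach to each path $q(t)$ a random word which starts empty and grows from $s$ to $sj$ at the rate $V_s^j(q(t))/\hbar$. In the path integral, weight each path by the probability that this word reaches $s=j_1\cdots j_k$. With $s_i=j_1\cdots j_i$, the result is formally

$$B_s=\lim_{t_0\to-\infty}\int_{t_0<t_1<\dots<t_k}\!\!d^kt\;e^{Lt_k}\prod_{i=k}^{1}\left[\frac{V_{s_{i-1}}^{j_i}}{\hbar}\,e^{-(L+V_{s_{i-1}}/\hbar)(t_i-t_{i-1})}\right]e^{-Lt_0}. \tag{3.2}$$

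This iterates the first crossing operator of Ref. [7]. Its structure resembles the photon counting formula of Ref. [14], applied here to amplitudes. The use of smooth absorbers to reduce reflection is also familiar [15].

Our actual definition is the stationary form of Eq. (3.2). Given a physical state $\Psi$, put $v_\emptyset=\Psi$ and define recursively

$$u_s=v_s-\hbar^{-1}GV_su_s,\qquad v_{sj}=\hbar^{-1}GV_s^ju_s . \tag{3.3}$$

One may think of $v_s$ as the wave that has registered at least the crossings $s$, and of $u_s$ as the wave that has registered exactly these. Then set $B_\emptyset=1$ and

$$B_{sj}\Psi=\hbar^{-1}\eta\,V_s^ju_s,\qquad C_s=B_s-\sum_jB_{sj}. \tag{3.4}$$

The operator $B_s$ represents histories whose itinerary begins with $s$, and $C_s$ those whose itinerary equals $s$.

The first of Eqs. (3.3) has a unique solution. Put $W=(V_s/\hbar)^{1/2}$ and $K=WGW$. The equation is then equivalent to $(1+K)x=Wv_s$, with $u_s=v_s-GWx$. By (B1) and (B2), $K$ is bounded and $K+K^\dagger\ge0$, so $1+K$ has an inverse of norm at most one. Hence $B_s$ and $C_s$ are bounded operators on the physical Hilbert space, with norms at most a power of $1/\hbar$. In particular, they preserve the constraint exactly.

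Eq. (3.4) telescopes to give, for every $m$,

$$\sum_{|s|<m}C_s+\sum_{|s|=m}B_s=1 . \tag{3.5}$$

Any grouping of these terms defines a complete set of class operators $C_\alpha$. We write $\mathcal R_\alpha$ for the corresponding set of regular trajectories. Alternatives that ignore the direction of parameter time are obtained by grouping each $C_s$ with the operator for the reversed word, and keeping the second sum as one alternative.

For one region and the empty word we recover the $S$-matrix of Refs. [1, 2], in stationary form:

$$\bar C_\Delta\Psi=\Psi-\eta W(1+K)^{-1}W\Psi . \tag{3.6}$$

Two estimates of a kind standard in dissipative scattering [16] will be needed. They hold for any bounded $W\ge0$ of compact support, smooth or not. We have

$$\|\eta Wx\|_{\rm ph}^2=2\,{\rm Re}\langle x,Kx\rangle\le\tfrac12\|(1+K)x\|^2 . \tag{3.7}$$

Taking $x=(1+K)^{-1}W\Psi$ and expanding the norm of Eq. (3.6) gives

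$$\|\bar C_\Delta\Psi\|_{\rm ph}^2=\|\Psi\|_{\rm ph}^2-2\|x\|^2\le\|\Psi\|_{\rm ph}^2 . \tag{3.8}$$

## 4. Properties of the Class Operators

Let $\Psi$ be any family of physical states with norm bounded by a power of $1/\hbar$. We shall prove two statements. The first is that the class operators create no new rays, so that there is no reflection at any order in $\hbar$:

$$\Psi\equiv0\ \text{on a ray}\quad\Longrightarrow\quad B_s\Psi\equiv0\ \text{on that ray, for all } s. \tag{4.1}$$

The second is that *along every regular trajectory, with itinerary $w$,*

$$B_s\Psi\equiv\begin{cases}\Psi&\text{if $w$ begins with $s$,}\\0&\text{otherwise,}\end{cases}\qquad\text{and hence}\qquad C_s\Psi\equiv\delta_{sw}\Psi . \tag{4.2}$$

### 4.1 Behaviour at a Single Crossing

The supports of $F_j^+$ and $F_j^-$ touch. A wave that has just registered an entrance might therefore register a spurious exit at the same point. This is how the infinite recrossing of paths appears here, and the rules of Section 2 do not exclude it. The following argument does.

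Let a trajectory cross a hypersurface of $M$ transversally at the phase space point $\rho$. Let $F(q)$ be smooth and vanish on the side from which the trajectory arrives. Let $\tilde F(q)$ be smooth and vanish on the other side. We claim that

$$Lv=Fz\ \text{ and }\ v\equiv0\text{ on the trajectory just before }\rho\quad\Longrightarrow\quad\tilde Fv\equiv0\text{ at }\rho . \tag{4.3}$$

Choose phase space coordinates $(\tau,y)$ centred at $\rho$, in which the Hamiltonian vector field is $\partial_\tau$ and the hypersurface is $\tau=0$. Let $\mathcal B$ be the box $-3\delta\le\tau\le0$, $|y|\le\delta'$. Choose $\delta$ and then $\delta'$ so small that $v\equiv0$ on the part of $\mathcal B$ with $\tau\le-\delta$.

Let $\mathcal I$ be the class of operators whose full symbol, in a fixed chart, has an expansion in powers of $\hbar$ with every coefficient supported in $\mathcal B$. Each term of the composition formula is a product of derivatives at one point, and all derivatives of $F$ vanish on $\mathcal B$. So $FA$ and $AF$ are $O(\hbar^\infty)$ for every $A\in\mathcal I$.

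Take $A\in\mathcal I$ with leading symbol $a$, and define

$$b(\tau,y)=-\zeta(\tau)\int_\tau^{\infty}a(\tau',y)\,d\tau' ,$$

where $\zeta$ is smooth, zero for $\tau\le-3\delta$ and one for $\tau\ge-2\delta$. Then $b$ is supported in $\mathcal B$, and $\partial_\tau b-a$ is supported where $v\equiv0$. Its quantization $\hat b\in\mathcal I$ therefore satisfies

$$[L,\hat b]=A+\hbar A'+E,\qquad A'\in\mathcal I,\quad\|Ev\|=O(\hbar^\infty).$$

On the other hand,

$$\langle v,[L,\hat b]v\rangle=-\langle z,F\hat bv\rangle-\langle v,\hat bFz\rangle=O(\hbar^\infty).$$

Thus $\langle v,Av\rangle=-\hbar\langle v,A'v\rangle+O(\hbar^\infty)$. The same step applies to $A'$, and iteration gives $\langle v,Av\rangle=O(\hbar^\infty)$ for all $A\in\mathcal I$.

Finally take $A=(Q\tilde F)^\dagger Q\tilde F$, with $Q$ elliptic at $\rho$ and its symbol supported very near $\rho$. This operator belongs to $\mathcal I$ because $\tilde F$ vanishes for $\tau\ge0$. Eq. (4.3) follows.

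### 4.2 Any Number of Crossings

Eqs. (3.3) imply

$$v_s=u_s+\sum_jv_{sj},\qquad(H-iV_s)u_s=Hv_s,\qquad(H-iV_s)(v_s-u_s)=-iV_sv_s . \tag{4.4}$$

Since $v_s-u_s$ is $G$ applied to a source, the last identity and (R3) give

$$V_sv_s\equiv0\text{ on an initial part of a ray}\quad\Longrightarrow\quad u_s\equiv v_s\text{ on that part.} \tag{4.5}$$

If $v_s\equiv0$ on a whole ray, it follows that $u_s\equiv0$ there, and then $v_{sj}\equiv0$ by (R3). So negligibility on a whole ray passes from a word to all its extensions.

Also, $B_s\Psi-v_s$ is $G^\dagger$ applied to a source. By (B3), $B_s\Psi\equiv v_s$ at late points of each ray. Since $B_s\Psi$ and $\Psi$ both solve Eq. (1.1), rule (R2) extends either of the relations $B_s\Psi\equiv0$ and $B_s\Psi\equiv\Psi$ from late points to the whole ray. This proves Eq. (4.1), and reduces Eq. (4.2) to finding $v_s$ at late points.

Consider a regular trajectory with itinerary $w=j_1\cdots j_k$ and crossing times $t_1<\dots<t_k$. Let $t_0$ and $t_{k+1}$ denote its two ends. We show by induction on $i$ that, for $s=j_1\cdots j_i$,

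$$v_s\equiv0\ \text{ for }t<t_i,\qquad V_sv_s\equiv0\ \text{ at }t_i,\qquad v_s\equiv\Psi\ \text{ for }t>t_i . \tag{4.6}$$

For $i=0$ only the last statement has content, and it holds by definition.

Assume Eq. (4.6) for some $i$. The trajectory starts outside all the regions, so for $t_i<t<t_{i+1}$ it lies in $\Delta_j$ exactly when $j$ occurs an odd number of times in $s$. By Eq. (3.1) it is outside the support of $V_s$ during this interval. Hence $V_sv_s\equiv0$ for all $t<t_{i+1}$, and Eq. (4.5) gives

$$u_s\equiv v_s\quad\text{for }t<t_{i+1}. \tag{4.7}$$

Near the crossing at $t_i$, only the term $j=j_i$ of $V_s$ can be non-zero. It follows that $V_s^ju_s\equiv0$ for every $j$ and all $t<t_{i+1}$. If $i=k$ this covers the whole trajectory, and (R3) gives $v_{wj}\equiv0$ for every $j$.

If $i<k$, put $l=j_{i+1}$. For $t>t_i$ we have $(H-iV_s)u_s=Hv_s\equiv H\Psi=0$. Immediately after $t_{i+1}$ the trajectory is in the set $V_s>0$, so $u_s\equiv0$ there by (R1). Rule (R2) then gives

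$$u_s\equiv0\quad\text{for all }t>t_{i+1}, \tag{4.8}$$

whatever the trajectory does later.

For $j\ne l$, the function $V_s^j$ vanishes near the crossing at $t_{i+1}$. So $V_s^ju_s\equiv0$ on the whole trajectory, and $v_{sj}\equiv0$ by (R3). The first of Eqs. (4.4) now reads $v_{sl}\equiv v_s-u_s$. By Eqs. (4.7) and (4.8), this is negligible before $t_{i+1}$ and equivalent to $\Psi$ afterwards.

Near the crossing itself, $V_{sl}=V_{sl}^l$. We apply Eq. (4.3) with $F=V_s^l$, $z=u_s/\hbar$ and $\tilde F=V_{sl}^l$, and obtain $V_{sl}v_{sl}\equiv0$ at $t_{i+1}$. This completes the induction.

We have shown that $v_s\equiv\Psi$ at late points whenever $w$ begins with $s$. Every other word equals or extends one of the words $sj$ for which we found $v_{sj}\equiv0$ on the whole trajectory. This proves Eq. (4.2), our main result. The proof does not assume a WKB form for $\Psi$, and the answer does not depend on the heights or shapes of the functions $F_j^\pm$.

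### 4.3 Decoherence to All Orders

We now convert Eq. (4.2) into a statement about physical norms. Say that $\eta f$ is of *type* $\beta$ if the source $f$ is negligible on all rays outside $\mathcal R_\beta$. For such a state,

$$\|(C_\alpha-\delta_{\alpha\beta})\eta f\|_{\rm ph}=O(\hbar^\infty),\qquad\|(C_\alpha^\dagger-\delta_{\alpha\beta})\eta f\|_{\rm ph}=O(\hbar^\infty). \tag{4.9}$$

For the first estimate, put $\Phi=(C_\alpha-\delta_{\alpha\beta})\eta f$. It is negligible on $\mathcal R_\beta$ by Eq. (4.2). On any other ray $\eta f\equiv0$, by (B3) and (R2), so $\Phi\equiv0$ by Eq. (4.1). Off the constraint surface $\Phi\equiv0$ by (R1). By construction $\Phi=\eta g$ for a source $g$, and therefore $\|\Phi\|_{\rm ph}^2=\langle g,\Phi\rangle=O(\hbar^\infty)$.

For the second, let $\Phi$ be any normalized family. Then

$$\big((C_\alpha^\dagger-\delta_{\alpha\beta})\eta f,\Phi\big)=\langle f,(C_\alpha-\delta_{\alpha\beta})\Phi\rangle=O(\hbar^\infty),$$

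because at each point one of the two factors is negligible. Choosing $\Phi$ parallel to $(C_\alpha^\dagger-\delta_{\alpha\beta})\eta f$ gives the result.

Consequently, for any superposition $\Psi=\sum_\beta\Psi_\beta$ of states of the various types,

$$D(\alpha,\beta)=\delta_{\alpha\beta}\|\Psi_\alpha\|_{\rm ph}^2+O(\hbar^\infty). \tag{4.10}$$

### 4.4 Exact Decoherence

Dowker and Kent [17] suggested that approximately decoherent sets of histories lie close to exactly decoherent ones. In the present setting such a set can be written down. Label the alternatives $\alpha=1,\dots,N$ and form the self-adjoint operator

$$X=\tfrac12\sum_\alpha\alpha\,(C_\alpha+C_\alpha^\dagger). \tag{4.11}$$

Let $\Pi_\alpha$ be its spectral projector for the interval $(\alpha-\frac12,\alpha+\frac12]$, with the first and last intervals extended to infinity. These are orthogonal projectors on the physical Hilbert space and they sum to one. Used as class operators, *they give an exactly diagonal decoherence functional in every state.*

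It remains to show that they describe the same histories. The spectral theorem gives

$$\|(1-\Pi_\beta)\Phi\|_{\rm ph}\le2\|(X-\beta)\Phi\|_{\rm ph}.$$

For $\Phi$ of type $\beta$ the right-hand side is $O(\hbar^\infty)$, by Eq. (4.9). So Eqs. (4.9) and (4.10) hold for the $\Pi_\alpha$.

Now let $\Psi$ be any normalized family and put $\Phi=(\Pi_\alpha-\delta_{\alpha\beta})\Psi$. Let $A$ be microlocalized near a point of $\mathcal R_\beta$, and set $f=A^\dagger A\Phi$. Then $\eta f$ is of type $\beta$, and

$$\|A\Phi\|^2=\langle f,\Phi\rangle=\big((\Pi_\alpha-\delta_{\alpha\beta})\eta f,\Psi\big)=O(\hbar^\infty).$$

Comparison with Eq. (4.2) shows that, for every state,

$$\Pi_\alpha\Psi\equiv C_\alpha\Psi\quad\text{along all regular trajectories.} \tag{4.12}$$

## 5. Probabilities and the WKB Regime

### 5.1 The Flux Measure

A typical state also contains trajectories that graze a boundary, and so is not a sum of states of definite type. We now find the probabilities for such states.

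Let $\Psi$ be normalized, and let $\hat a$ denote the quantization of a real, smooth, compactly supported phase space function $a$. By Eq. (2.3), $\Psi$ is locally bounded in $L^2$. After passing to a sequence $\hbar\to0$, it therefore has a Wigner measure $\nu$, which is carried by the constraint surface and is invariant under the flow ([18], Chapter 5). By Assumption A, $\nu$ is the product of $dt$ and a measure $\mu$ on the space of trajectories, namely its flux through local cross sections. Thus

$$\langle\Psi,\hat a\Psi\rangle\to\int a\,d\nu=\int\bar a\,d\mu,\qquad\bar a=\int dt\;a(q(t),p(t)). \tag{5.1}$$

We need the relation

$$\hat b\,\eta\,\hat a\Psi=\widehat{b\bar a}\,\Psi+O(\hbar), \tag{5.2}$$

where $\bar a$ is extended smoothly off the constraint surface.

To derive it, let $a_+$ be the integral of $a$ over the past of a given point of the constraint surface. By Assumption A it is smooth and vanishes near sufficiently early points of any trajectory, and $\dot a_+=a$. Fix a segment of a trajectory starting at such an early point, and extend $a_+$ from near the segment to a compactly supported symbol.

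A symbol that vanishes on the constraint surface is a multiple of $h$, and so gives $O(\hbar)$ when applied to $\Psi$. Hence, microlocally along the segment,

$$L\hat a_+\Psi=[L,\hat a_+]\Psi=\hat a\Psi+O(\hbar).$$

The difference $y=G\hat a\Psi-\hat a_+\Psi$ therefore satisfies $Ly=O(\hbar)$ along the segment, and $y=O(\hbar)$ at its start by (B3). Eq. (2.2) gives $y=O(\hbar)$ along the segment. The same argument applies to $G^\dagger$ and the integral over the future. Off the constraint surface both sides of Eq. (5.2) are negligible, so adding the two results and using a partition of unity proves it.

Eqs. (5.1) and (5.2) give

$$(\Psi,\eta\hat a\Psi)\to\int\bar a\,d\mu,\qquad(\eta\hat b\Psi,\eta\hat a\Psi)\to\int\bar a\,\bar b\,d\mu . \tag{5.3}$$

From now on let $\Psi=\eta f$, where the source $f$ has norm $O(1)$ and is negligible at infinite momentum. Then $\mu$ has total mass one. Indeed, $\mu$ is carried by the trajectories through the compact set where $f$ is not negligible. Choose $b=1$ near that set, and choose $a$ with $\bar a=1$ on the trajectories through the support of $b$. Eq. (5.2) gives

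$$\langle\Psi,\hat a\Psi\rangle=\langle f,\eta\hat a\Psi\rangle=\langle f,\Psi\rangle+O(\hbar)=1+O(\hbar).$$

### 5.2 The Classical Limit of the Probabilities

Suppose that the irregular trajectories have $\mu$-measure zero. This is the generic case. For regions of the form $\{\varphi_j(q)<c_j\}$ with $\varphi_j$ smooth, Sard's theorem shows that a given trajectory is regular for almost all levels $(c_1,\dots,c_r)$. By Fubini's theorem, the condition then holds for almost all levels.

Given $\epsilon>0$, choose symbols $a_\alpha$ whose supports meet the constraint surface only in $\mathcal R_\alpha$. Since these sets are open, we can arrange that $0\le\bar a_\alpha\le1$, and that $\bar a=\sum_\alpha\bar a_\alpha$ equals one on a set of measure at least $1-\epsilon$. The state $\Psi_\alpha=\eta\hat a_\alpha\Psi$ is of type $\alpha$. By Eq. (5.3),

$$\Big\|\Psi-\sum_\alpha\Psi_\alpha\Big\|_{\rm ph}^2\to\int(1-\bar a)^2d\mu\le\epsilon,\qquad(\Psi_\beta,\Psi_\alpha)\to\delta_{\alpha\beta}\int\bar a_\alpha^2\,d\mu .$$

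The last integral is within $\epsilon$ of $\mu(\mathcal R_\alpha)$.

Any class operators that obey the first of Eqs. (4.9), and are bounded uniformly in $\hbar$, therefore send $\Psi$ to $\Psi_\alpha$ with a limiting error $O(\epsilon^{1/2})$. Since $\epsilon$ is arbitrary,

$$D(\alpha,\beta)\to\delta_{\alpha\beta}\,\mu(\mathcal R_\alpha). \tag{5.4}$$

This applies to the exactly decoherent operators $\Pi_\alpha$, for any of our sets of alternatives. By Eq. (3.8) it also applies to the smooth-potential $S$-matrices $\bar C_\Delta$, their complements, and products of these for several regions.

### 5.3 WKB States

Let $\psi=Re^{iS/\hbar}$ be a WKB solution in a patch of $M$ with coordinates $(\tau,y)$, where $\partial_\tau=2\nabla S\cdot\nabla$. We take $R$ to have compact support in $y$ and to solve the transport equations to all orders, so that $H\psi=O(\hbar^\infty)$. We suppose that different values of $y$ label different trajectories.

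Let $\theta(\tau)$ rise smoothly from zero to one within the patch, and define

$$f=[L,\theta]\psi,\qquad\Psi=\eta f . \tag{5.5}$$

By (B3) and (R2), $Gf\equiv\theta\psi$ and $G^\dagger f\equiv(1-\theta)\psi$ along the trajectories $p=\nabla S$ in the patch. So $\Psi$ is an exact solution which continues $\psi$ along its tube of trajectories, through any caustics. Its flux measure is

$$d\mu=|J\cdot d\sigma|,\qquad J=2|R|^2\nabla S,$$

with $R$ taken at leading order. For a superposition of branches carried by disjoint sets of trajectories, the measures add.

For one region, Eq. (5.4) now says that the probability $p(k)$ of exactly $k$ visits tends to the flux of the trajectories making $k$ visits. The probability of entering at all satisfies

$$p(\Delta)\to\int_{\Sigma_{\rm first}}|J\cdot d\sigma| , \tag{5.6}$$

where, for each branch, $\Sigma_{\rm first}$ consists of the points at which trajectories enter for the first time. This is the classically expected answer [5], now derived for any number of crossings. The right-hand side of Eq. (1.6) is instead the mean number of visits.

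For example, the trajectories of Eq. (1.2) are

$$e^{2\Omega}=\frac{|p_\phi|}{\cosh2(\phi-\phi_0)} .$$

Let $\Delta$ be the strip $\Omega_1<\Omega<\Omega_2$, closed off smoothly at values of $|\phi|$ so large that the trajectories in the state do not meet its ends. If the two threshold values of $|p_\phi|$ carry no flux, then

$$p(0)\to\mu\big(|p_\phi|<e^{2\Omega_1}\big),\qquad p(1)\to\mu\big(e^{2\Omega_1}<|p_\phi|<e^{2\Omega_2}\big),\qquad p(2)\to\mu\big(|p_\phi|>e^{2\Omega_2}\big).$$

For a state in the last range, Eq. (1.6) would give $2$, while Eq. (5.6) gives $1$.

## 6. The Step Potential

We return to the operator of Refs. [1, 2]. This is Eq. (3.6) with $W=\kappa^{1/2}$ in $\Delta$ and zero outside, where $\kappa=V_0/\hbar$. The rules of Section 2 do not apply to a discontinuous potential, so a separate argument is needed.

### 6.1 An Upper Bound on the Error

Take $\hbar\le V_0\le1$, and let $\Psi$ be the WKB state (5.5). If its trajectories miss the closure of $\Delta$, Eq. (3.7) gives

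$$\|(1-\bar C_\Delta)\Psi\|_{\rm ph}\le\|W\Psi\|=O(\hbar^\infty).$$

Suppose instead that they all meet that closure for the first time within the patch, transversally, at points where the boundary is not null. No condition is placed on their later crossings. We choose $\tau$ so that $\Delta$ is locally $\tau>0$, and let $\theta$ reach one before $\tau=0$. We shall show that, for some $\tau_0>0$,

$$\|\bar C_\Delta\Psi\|_{\rm ph}\lesssim V_0+e^{-V_0\tau_0/\hbar}. \tag{6.1}$$

Suppose that $z$ is compactly supported, has two square integrable derivatives, and satisfies

$$(L+W^2)z=f+W\xi+O(\hbar^\infty). \tag{6.2}$$

Integration by parts and (B1) give $GLz=z$ and $\eta Lz=0$. Also $WG^\dagger f=O(\hbar^\infty)$, since the past of the tube misses the closure of $\Delta$. Put $x=Wz-\xi$. Then, up to $O(\hbar^\infty)$,

$$f=Lz+Wx,\qquad\Psi=\eta Wx,\qquad W\Psi=WGf=(1+K)x+\xi .$$

Eq. (3.6) becomes $\bar C_\Delta\Psi=-\eta W(1+K)^{-1}\xi$ to the same accuracy, and Eq. (3.7) gives

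$$\|\bar C_\Delta\Psi\|_{\rm ph}\le\|\xi\|+O(\hbar^\infty). \tag{6.3}$$

It therefore suffices to find a good trial function near the first entrance.

Let $S'$ be the second solution of the Hamilton-Jacobi equation that equals $S$ at $\tau=0$. On that surface $dS'=dS-d\tau/(\nabla\tau)^2$ and $2\nabla S'\cdot\nabla\tau=-1$, so $S'$ exists for $0\le\tau\le2\tau_0$ if $\tau_0$ is small. Take $z=\theta\psi$ for $\tau\le0$, and

$$z=\zeta(\tau)e^{-\kappa\tau}\left[\psi+V_0\,c(y)\big(e^{iS'/\hbar}-e^{iS/\hbar}\big)\right]\quad\text{for }\tau>0 . \tag{6.4}$$

Here $\zeta$ is smooth, equal to one for $\tau\le\tau_0$ and zero for $\tau\ge2\tau_0$. The choice $c=i(\nabla\tau)^2R|_{\tau=0}$ makes $z$ and its first derivatives continuous at $\tau=0$.

For either phase, and any amplitude $a$,

$$L(ae^{iS/\hbar})=\left(2\nabla S\cdot\nabla a+a\nabla^2S-i\hbar\nabla^2a\right)e^{iS/\hbar}.$$

Apply $L+\kappa$ to Eq. (6.4). In the term containing $\psi$, the derivative of $e^{-\kappa\tau}$ along $2\nabla S$ cancels $\kappa$. What remains is $O(\hbar\kappa^2e^{-\kappa\tau})$, together with a term $O(e^{-\kappa\tau})$ supported in $\tau\ge\tau_0$. The terms containing $c$ contribute $O(V_0\kappa e^{-\kappa\tau})$. Since $\hbar\kappa=V_0$ and $\kappa\ge1$, Eq. (6.2) holds with $\xi$ supported in $\tau\ge0$ and

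$$|\xi|\lesssim\kappa^{1/2}e^{-\kappa\tau}\left(V_0+\mathbf 1_{\tau\ge\tau_0}\right).$$

Integration gives $\|\xi\|\lesssim V_0+e^{-\kappa\tau_0}$, which proves Eq. (6.1).

Halliwell's exact operator thus acts correctly on these states for any number of crossings, provided $\hbar\ll V_0\ll1$. The choice $V_0=\tau_0^{-1}\hbar\log(1/\hbar)$ gives an error $O(\hbar\log(1/\hbar))$.

### 6.2 A Lower Bound on the Error

No choice of $V_0$ does better in general. Take $H=\hat p^2-1$ on the line, with $\Delta=(0,1)$. The physical states $e^{\pm iq/\hbar}$ are orthogonal and have equal norms. Every trajectory enters $\Delta$, so $\bar C_\Delta$ should vanish. In fact

$$\bar C_\Delta e^{iq/\hbar}=\mathsf t\,e^{iq/\hbar}+\mathsf r\,e^{-iq/\hbar},$$

with the square barrier amplitudes

$$|\mathsf t|=\left|\frac{(1-\varrho^2)E}{1-\varrho^2E^2}\right|,\qquad|\mathsf r|=\left|\frac{\varrho(1-E^2)}{1-\varrho^2E^2}\right| .$$

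Here $k=\sqrt{1+iV_0}$, $\varrho=(1-k)/(1+k)$ and $E=e^{ik/\hbar}$. The denominators have modulus at most two.

If $V_0\le\hbar\log(1/\hbar)$, then ${\rm Im}\,k\le V_0/2$ gives $|E|\ge\hbar^{1/2}$, so $|\mathsf t|\gtrsim\hbar^{1/2}$. If $V_0$ is larger, then $|E|\le\frac12$ for small $\hbar$, and

$$|\mathsf r|\gtrsim|\varrho|=\frac{V_0}{|1+k|^2}\ge\frac{V_0}{4(1+V_0)}.$$

Combining the two cases,

$$\inf_{V_0>0}\ \|\bar C_\Delta\Psi\|_{\rm ph}\gtrsim\hbar\log(1/\hbar)\,\|\Psi\|_{\rm ph},\qquad\Psi=e^{iq/\hbar}. \tag{6.5}$$

The operators of Section 3 have error $O(\hbar^\infty)$ in the same situation, by Eq. (4.9), and they need no tuning.

## 7. Discussion and Further Issues

We have constructed reparametrization invariant class operators for the number and order of visits to regions of minisuperspace. Along regular trajectories they reproduce the classical alternatives to all orders in $\hbar$, and they can be made exactly decoherent without losing this property. The flux interpretation of the wave function follows, with each trajectory counted once.

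Three questions remain open. First, Eq. (5.4) gives no rate of convergence for states containing grazing trajectories. A rate would require an analysis of diffraction at the boundaries.

Second, we have not shown that the operators $C_s$ for general words are bounded uniformly in $\hbar$. For states with grazing trajectories, Eq. (5.4) is therefore established for the projectors $\Pi_\alpha$ and for operators built from $S$-matrices, but not for every $C_s$.

Third, Assumption A excludes recurrent trajectories, such as the perpetually bouncing solutions of some closed models. Some restriction of this kind is necessary. A bound system can have a one-dimensional physical Hilbert space, and then every decoherent set has probabilities zero or one, whatever the classical fluxes are. For such systems it seems natural to include an environment.

## Appendix. Models Satisfying the Assumptions

### A.1 Static Models and Their Local Perturbations

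Let $M=\mathbb R^n$, with coordinates $(q^0,\mathbf q)$, and let

$$H=\pm(\hat p_0^2-\omega^2)+U_1(q),\qquad\omega^2=\hat{\mathbf p}^2+Y(\mathbf q). \tag{A.1}$$

Here $Y>0$ is smooth, with any behaviour at infinity. The real function $U_1$ is smooth and compactly supported, and need not be small. We require each trajectory eventually to stay outside its support, in both directions.

With $U_1=0$ this family includes Eq. (1.2), the vacuum Kantowski-Sachs model, the relativistic particle and the model of Section 6.2. We show that Assumptions A and B hold with $G=\lim_{\epsilon\to0^+}(L+\epsilon)^{-1}$, so that $\eta$ is the usual group average. Related limits at fixed $\hbar$ are studied in Ref. [19].

Changing the sign of $H$ reverses the flow and exchanges $G$ with $G^\dagger$, so we may take the upper sign. Let $Z$ be a large ball containing the support of $U_1$ and contained in a slab $|q^0|<\ell$. Outside the support of $U_1$, $p_0$ is conserved and $p_0^2>\mathbf p^2$. The null geodesics are straight lines. So every ray over $Z$ leaves the slab in both directions and never returns. Reaching $|q^0|>\ell$ is an open condition, and the extended constraint surface over $Z$ is compact. This gives Assumption A.

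For $U_1=0$, the resolvent $(L+\epsilon)^{-1}$ has the operator-valued kernel

$$G_0^\epsilon(q^0,q'^0)=\frac{1}{2\omega_\epsilon}\,e^{i\omega_\epsilon|q^0-q'^0|/\hbar},\qquad\omega_\epsilon=(\omega^2+i\hbar\epsilon)^{1/2}. \tag{A.2}$$

We have $\|\omega v\|^2=\|\hat{\mathbf p}v\|^2+\langle v,Yv\rangle$. Hence $\chi(\mathbf q)\omega^{-1}$ is bounded uniformly in $\hbar$, and it is compact by Rellich's theorem. The remaining factor in the kernel is a uniformly bounded function of $\omega$ which converges strongly, together with its adjoint, as $\epsilon\to0$. By dominated convergence, $G_0^\epsilon$ converges in norm on $L^2(Z)$ to a compact operator $G_0$ of norm $O(1)$.

Let $y$ be supported in $Z$ and put $u=G_0y$. For $q^0>\ell$, Eq. (A.2) shows that $u$ coincides with a wave containing only $p_0\ge0$. For $q^0<-\ell$ it coincides with one containing only $p_0\le0$. Since $\dot q^0=2p_0$, it is $O(\hbar^\infty)\|y\|$ microlocally at the early points of every ray.

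Now include $U_1$. We have $Lu=Ty$, where $T=1+iU_1G_0/\hbar$ acts on $L^2(Z)$. Eqs. (2.1) and (2.2) give

$$\|u\|_{L^2(Z)}\lesssim\|Ty\|+O(\hbar^\infty)\|y\| .$$

Since $y=Ty-iU_1u/\hbar$, it follows for small $\hbar$ that

$$\|y\|\lesssim\hbar^{-1}\|Ty\|,\qquad\|u\|_{L^2(Z)}\lesssim\|Ty\| .$$

By the Fredholm alternative, $T$ is invertible. The resolvent identity then shows that $G=G_0T^{-1}$ is the limit of $(L+\epsilon)^{-1}$ on $L^2(Z)$.

The preceding estimates give (B1) and (B3) for $G$, and complex conjugation gives them for $G^\dagger$. Condition (B2) holds for each $\epsilon>0$ because $H$ is self-adjoint, and so it holds in the limit.

### A.2 General Models on Bounded Domains

Now let the metric and potential be arbitrary, and let $M$ be an open set with compact closure $\bar M$ in a larger minisuperspace. We require that every ray over $\bar M$ leave $\bar M$ in both directions. We also require that no ray segment over $\bar M$ with both ends over $M$ touch the boundary of $M$. Assumption A then follows by compactness.

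For example, these conditions hold when the minisuperspace metric is flat, $M$ is a causal diamond and $U>0$ on $\bar M$. This covers flat and open FRW universes with any smooth positive inflaton potential, on arbitrarily large diamonds.

For this family we regularize Eq. (1.3) by absorbing the waves that leave $M$, using the method of Ref. [20]. Physical states are then solutions in $M$, and itineraries refer to the passage through $M$. Embed a neighbourhood of $\bar M$ in a closed manifold and set

$$P=\chi H\chi-i\Gamma(1-\hbar^2\nabla_R^2)\Gamma . \tag{A.3}$$

Here $\chi=1$ near $\bar M$, and $\Gamma\ge0$ is smooth and vanishes exactly on $\bar M$. The operator $\nabla_R^2$ is the Laplacian of a Riemannian metric with the same volume element on the support of $\chi$.

The operator $P$ equals $H$ on $M$. It is elliptic outside $\bar M$, including at infinite momentum, and every ray reaches this elliptic set in both directions. For small $\hbar$, Eqs. (2.1) and (2.2) therefore give

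$$\|u\|\lesssim\hbar^{-1}\|Pu\|_{-1},\qquad\|u\|\lesssim\hbar^{-1}\|P^\dagger u\|_{-1}.$$

By the second estimate and the Hahn-Banach theorem, $iPu/\hbar=g$ has a solution in the Sobolev space $H^1$ for each $g\in L^2$. By the first, the solution is unique and $\|u\|\lesssim\|g\|$. Set $Gg=u$. The same construction for $P^\dagger$ yields $G^\dagger$, and (B1) follows. Condition (B2) follows from

$${\rm Re}\langle g,Gg\rangle=\hbar^{-1}\langle\Gamma u,(1-\hbar^2\nabla_R^2)\Gamma u\rangle\ge0 .$$

Finally, let $g$ be a source in $M$. By Eq. (2.1), $Gg\equiv0$ outside $\bar M$. A ray followed backwards from a sufficiently early point reaches the exterior of $\bar M$ without meeting the support of $g$. Eq. (2.2) then gives (B3) for $G$, and the reversed argument gives it for $G^\dagger$.
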